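\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MTA}{Theorem A}
\newtheorem*{MTB}{Theorem B}
\newtheorem*{MTC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\title{A characterization of generalized von Mangoldt surfaces of revolution
and of two-spheres of revolution with meridional cut loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized von Mangoldt surface is a surface of revolution
$(\R^2,dr^2+m(r)^2d\theta^2)$ on which every nonempty cut locus is a subarc of
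the opposite meridian. Tanaka, Akamatsu, Sinclair and Yamaguchi found sufficient
conditions for this property when $m$ has at most three intervals of strict
monotonicity.

In this article we give a necessary and sufficient condition, with no
assumption on the shape of $m$. It consists of an inequality on each geodesic
parallel and the monotonicity of a truncated period integral, and it is checked
on each interval of monotonicity of $m$ separately. It is satisfied if
$m'^2-mm''\leq1$ wherever the Gaussian curvature is positive, and in particular
if the positive part of the curvature is decreasing along a meridian. We also
construct, for every possible finite total curvature, a generalized von Mangoldt
surface whose curvature changes sign outside every compact set. The same
characterization holds for 2-spheres of revolution, symmetric or not.
\end{abstract}

\section{Introduction}

Rotational symmetry does not force cut loci to be simple: Gluck and Singer
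\cite{GS} found a non-triangulable one on a convex surface of revolution.
Surfaces on which the cut locus of each point lies in the opposite meridian are
of special interest, because they can be used as models in Toponogov type
comparison theorems (see \cite{IMS,KT,ST}). Following work of Elerath \cite{E},
Tanaka \cite{T} proved that a plane of revolution has this property if its
Gaussian curvature is decreasing along a meridian. Such a plane is named after
von Mangoldt. Sinclair and Tanaka \cite{ST} obtained the corresponding result for
2-spheres which are symmetric with respect to the equator. For symmetric spheres
and cylinders, cut loci running along a parallel are governed by the half period
function (see \cite{BCST,C} and the recent paper \cite{B}).

Let us fix the terminology. A {\it surface of revolution} is the plane $\R^2$
with a metric $dr^2+m(r)^2d\theta^2$, where $(r,\theta)$ are polar coordinates
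about the {\it vertex} $o$, and $m$ is positive on $(0,\infty)$ and extends to a
smooth odd function with $m'(0)=1$. The level curves of $\theta$ and of $r$ are
the {\it meridians} and the {\it parallels}. We put
\begin{equation}\label{eq:GQ}
G:=-m''/m,\qquad Q:=m'^2-mm''=m'^2+Gm^2 ,
\end{equation}
so that $G$ is the Gaussian curvature as a function of $r$. The words
{\it decreasing} and {\it increasing} are used in the weak sense. Following
Tanaka, Akamatsu, Sinclair and Yamaguchi \cite{TASY}, we speak of a
{\it generalized von Mangoldt surface of revolution} when every
$p\in\theta^{-1}(0)$ has as its cut locus either the empty set or a subarc of
$\theta^{-1}(\pi)$.

\begin{definition}\label{def:zone}
A {\it zone} is a connected component $I$ of $\{x>0\,;\,m'(x)\neq0\}$. We write
$\xi_I:=(m|_I)^{-1}$. For numbers $\nu<u$ in $m(I)$ we put
\[
\varphi_I(\nu,u):=\left|\int_{\xi_I(\nu)}^{\xi_I(u)}
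\frac{2\nu}{m(x)\sqrt{m(x)^2-\nu^2}}\,dx\right| .
\]
The {\it half period function} of $I$ is
$\psi_I(\nu):=\lim_{u\uparrow\sup m(I)}\varphi_I(\nu,u)\in(0,\infty]$.
\end{definition}

The closest earlier results are those of \cite{TASY}. In the present notation,
\cite[Theorem A]{TASY} states that the following four conditions together imply
the generalized von Mangoldt property.
\begin{description}
\item[\rm(M.1)] $m'>0$ on $[0,1)$ and $m'<0$ on $(1,r_1)$, where
$1<r_1\leq\infty$. If $r_1$ is finite, then $m'(r_1)=0$ and $G\leq0$ on
$[r_1,\infty)$.
\item[\rm(M.2)] $G$ is decreasing on $(0,1)$.
\item[\rm(M.3)] The half period function of the zone $(1,r_1)$ is decreasing.
\item[\rm(M.4)] $|m'(x)|\leq m'(\bar x)$ whenever $\bar x<1<x<r_1$ and
$m(\bar x)=m(x)$.
\end{description}

We will prove three main theorems. The first one determines all generalized von
Mangoldt surfaces of revolution.

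\begin{MTA}
A surface of revolution $(\R^2,dr^2+m(r)^2d\theta^2)$ is a generalized von
Mangoldt surface of revolution if and only if $m$ has the following two
properties.
\begin{description}
\item[\rm(G.1)] $m(x)m''(x)\geq-1$ at each zero $x$ of $m'$.
\item[\rm(G.2)] For each zone $I$ and each $u\in m(I)$, the function
$\nu\mapsto\min\{\varphi_I(\nu,u),\pi\}$ is decreasing on $m(I)\cap(0,u)$.
\end{description}
\end{MTA}

\begin{remark}
Geometrically, the two properties say that no geodesic leaving $\theta^{-1}(0)$
orthogonally meets a focal point of this meridian before $|\theta|$ reaches
$\pi/2$. Theorem \ref{th:delta} below is a version for an arbitrary angle
$\delta\leq\pi$. It decides when a sector of angle $\delta$ contains no pair of
cut points, which is the hypothesis on the model surface in the comparison
theorem of Kondo and Tanaka \cite{KT}.
\end{remark}

A minimal geodesic may cross many zones, but no condition in Theorem A relates
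one zone to another. Hence different criteria can be combined freely, on any
number of zones.

\begin{corollary}\label{cor:zones}
Suppose that {\rm(G.1)} holds and that each zone $I$ has at least one of the
following properties.
\begin{description}
\item[\rm(Z.1)] $Q\leq1$ on $I$.
\item[\rm(Z.2)] $G\leq0$ on $I$.
\item[\rm(Z.3)] $\psi_I$ is finite and decreasing on $m(I)$.
\end{description}
Then the surface is a generalized von Mangoldt surface of revolution.
\end{corollary}

\begin{remark}
Differentiating \eqref{eq:GQ} gives
\begin{equation}\label{eq:Q'}
Q'=m^2G',\qquad Q(0)=1 .
\end{equation}
Thus (M.2) implies $Q\leq1$ on $[0,1]$. Under (M.1), (M.2) and (M.3), therefore,
(G.1) holds, the zone $(0,1)$ satisfies (Z.1), the zone $(1,r_1)$ satisfies
(Z.3), and the third zone, if there is one, satisfies (Z.2). So
\cite[Theorem A]{TASY} is a special case of Corollary \ref{cor:zones}, and (M.4)
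is not needed. In fact (M.4) follows from the other three conditions
(Remark \ref{rem:M4}).
\end{remark}

The second theorem is a pointwise criterion.

\begin{MTB}
If $m'(x)^2-m(x)m''(x)\leq1$ at each $x>0$ with $G(x)>0$, then
$(\R^2,dr^2+m(r)^2d\theta^2)$ is a generalized von Mangoldt surface of
revolution. In particular, this is the case if $\max\{G,0\}$ is decreasing on
$(0,\infty)$.
\end{MTB}

\begin{MTC}
For each real number $c\leq2\pi$ there is a generalized von Mangoldt surface of
revolution with finite total curvature $c$ such that $G$ takes both positive and
negative values on $[x,\infty)$ for every $x>0$.
\end{MTC}

\begin{remark}
In \cite[Theorem B]{TASY} it is assumed that $G$ is decreasing on some interval
$(0,r_{dc})$ and nonpositive on $[r_{dc},\infty)$, and also that $m'$ has a
nondegenerate first zero in $(0,r_{dc})$. The last sentence of Theorem B removes
the assumption on $m'$, and so it also covers von Mangoldt surfaces and surfaces
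of nonpositive curvature. In \cite[Theorem C]{TASY} the curvature is shown to be
non-monotone near infinity, but it is negative there in the surfaces constructed.
By the Cohn-Vossen inequality, Theorem C covers all finite total curvatures.
\end{remark}

Some ingredients of the proofs are not new. Using the angle $\theta$ as the time
variable is the classical device of Clairaut and Binet for central forces, and
it turns $\varphi_I$ into a time map of the kind studied in \cite{S}. The function
$Q$, the identity \eqref{eq:Q'} and the inequality $Q\leq1$ are familiar from the
isoperimetric problem, where the inequality expresses the stability of a parallel
(see \cite{R,GLW}). The idea of sliding a pair of conjugate points along a fixed
geodesic is taken from \cite[Lemma 2.11]{TASY}. The main new step is
Lemma \ref{lem:gradient}, which derives a sharp bound for $m'$ from the absence
of focal points. This bound does the work of (M.4) for an arbitrary $m$.

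Theorem A is proved in Section 2, and Corollary \ref{cor:zones} and Theorem B in
Section 3. Section 4 contains examples, and Section 5 the proof of Theorem C. In
Section 6 we treat 2-spheres of revolution. There we remove two of the three
hypotheses of \cite[Theorem 6.1]{TASY} and weaken the remaining one.

\section{Necessary and sufficient conditions}

We refer to \cite[Chapter 7]{SST} for the basic facts on geodesics. In this
section $M$ is either a surface of revolution, in which case we put
$\ell=\infty$, or a 2-sphere of revolution as in Section 6, in which case
$\ell=\pi$. Away from the vertex or the poles, the metric is
$dr^2+m(r)^2d\theta^2$ with $0<r<\ell$.

Introduce a new radial coordinate $z$ by $dz=dr/m(r)^2$. It ranges over an open
interval $J$. Define a function $U$ on $J$ by $U(z):=1/(2m(r)^2)$. Then
\begin{equation}\label{eq:U}
U'(z)=-m'(r)/m(r),\qquad U''(z)=Q(r).
\end{equation}
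The zones correspond to the components of $\{U'\neq0\}$, which we also call
zones. We consider the equation
\begin{equation}\label{eq:N}
z''(t)+U'(z(t))=0
\end{equation}
and, along a solution $z$, its linearization
\begin{equation}\label{eq:L}
y''(t)+U''(z(t))\,y(t)=0 .
\end{equation}
The quantity $z'^2/2+U(z)$ is constant, and $z'$ is a solution of \eqref{eq:L}.
Two times $t_1<t_2$ form a {\it conjugate pair} for $z$ if a nontrivial solution
of \eqref{eq:L} vanishes at both.

\begin{lemma}\label{lem:Binet}
When parametrized by a lift $t$ of $\theta$, the geodesics along which $\theta$
is strictly increasing are exactly the solutions of \eqref{eq:N}. The Clairaut
constant $\nu$ is given by $z'^2/2+U(z)=1/(2\nu^2)$. Conjugate points correspond
to conjugate pairs.
\end{lemma}

\begin{proof}
Let a dot denote the derivative with respect to arclength. The geodesic equations
are $\dot\theta=\nu/m^2$ and $\ddot r=\nu^2m'/m^3$, and
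$\dot r^2+\nu^2/m^2=1$. For $\nu>0$ they give $z'=\dot r/\nu$, $z''=m'/m$ and
$z'^2+m^{-2}=\nu^{-2}$. Since $U>0$, the last equation defines a number $\nu>0$
for any solution of \eqref{eq:N}, and the computation can be reversed.

Let $z(t;b)$ be the solution with a fixed value and with velocity $b$ at $t_1$.
For $t>t_1$, the map $(b,t)\mapsto(z(t;b),t)$ differs from the exponential map at
the initial point only by local changes of coordinates. It is singular exactly
where $\partial_bz=0$, and $\partial_bz$ is the solution of \eqref{eq:L} with
$y(t_1)=0$, $y'(t_1)=1$.
\end{proof}

\begin{definition}
For $a\in J$, let $z_a$ be the maximal solution of \eqref{eq:N} with $z_a(0)=a$
and $z_a'(0)=0$. Put $y_a:=\partial z_a/\partial a$. This is the solution of
\eqref{eq:L} along $z_a$ with $y_a(0)=1$ and $y_a'(0)=0$. The {\it focal angle}
$\tau(a)$ is the first positive zero of $y_a$, and $\tau(a):=\infty$ if there is
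none.
\end{definition}

Both $z_a$ and $y_a$ are even functions. We will deduce Theorem A from the case
$\delta=\pi$ of the following theorem.

\begin{theorem}\label{th:delta}
Let $\delta\in(0,\pi]$ and $\omega:=\pi/\delta$. The following are equivalent.
\begin{description}
\item[\rm(a)] No point of $\theta^{-1}(0)$ has a cut point in
$\theta^{-1}((0,\delta))$.
\item[\rm(b)] Every conjugate pair $t_1<t_2$ of every solution of \eqref{eq:N}
satisfies $t_2-t_1\geq\delta$.
\item[\rm(c)] $\tau(a)\geq\delta/2$ for all $a\in J$.
\item[\rm(d)] $mm''\geq-\omega^2$ at each zero of $m'$, and
$\min\{\varphi_I(\nu,u),\delta\}$ is decreasing in $\nu$ for each zone $I$ and
each $u\in m(I)$.
\end{description}
\end{theorem}

The proof is divided into Lemmas \ref{lem:ab}--\ref{lem:speed} and
Proposition \ref{prop:cb}. In Lemmas \ref{lem:time} and \ref{lem:gradient},
$\delta=\pi/\omega$ may be any positive number. We will often use that the
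substitution $z\mapsto-z$ preserves the form of \eqref{eq:N} and reverses the
sign of $U'$.

\begin{lemma}\label{lem:ab}
The properties {\rm(a)} and {\rm(b)} are equivalent.
\end{lemma}

\begin{proof}
The cut point along a geodesic occurs no later than the first conjugate point.
Hence (a) implies (b).

Assume (b), and suppose that $p\in\theta^{-1}(0)$ has a cut point $q$ with
$T:=\theta(q)\in(0,\delta)$. A minimal geodesic from $p$ to $q$ does not run
along meridians, so $\theta$ is strictly monotone on it. The total change
$\Delta$ of $\theta$ is congruent to $T$ modulo $2\pi$. If $\Delta\neq T$, then
$|\Delta|>T$, and multiplying the lifted angle by $T/\Delta$ gives a shorter
curve from $p$ to $q$. Hence $\Delta=T$, and by (b) the point $q$ is not
conjugate to $p$ along any minimal geodesic. So there are two minimal geodesics
from $p$ to $q$. With the notation of Lemma \ref{lem:Binet} for $t_1=0$, this
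gives $b_1<b_2$ with $z(T;b_1)=z(T;b_2)$.

Let $T_*$ be the supremum of those $t\leq T$ for which all $z(\cdot\,;b)$,
$b\in[b_1,b_2]$, exist on $[0,t]$. For $0<t<T_*$ we have $\partial_bz(t;b)>0$ by
(b), and so $z(t;b_1)\leq z(t;b)\leq z(t;b_2)$. Thus $(z,z')$ stays in a compact
subset of $J\times\R$, and all these solutions extend beyond $T_*$ for a uniform
time. It follows that $T_*=T$ and that $\partial_bz(T;b)>0$ on $[b_1,b_2]$. This
contradicts $z(T;b_1)=z(T;b_2)$.
\end{proof}

If an endpoint $c$ of a zone $I$ belongs to $J$, then $U'(c)=0$. In this case we
put
\[
R_c(x):=\frac{U'(x)^2}{2(U(x)-U(c))},\qquad x\in I .
\]
By Cauchy's mean value theorem,
\begin{equation}\label{eq:R}
R_c(x)=U''(\zeta)\quad\mbox{for some $\zeta$ between $c$ and $x$.}
\end{equation}
In particular $R_c(x)\to U''(c)$ as $x\to c$.

\begin{lemma}\label{lem:time}
Let $I$ be a zone such that $U''\leq\omega^2$ at each endpoint of $I$ which
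belongs to $J$. Then $\tau\geq\delta/2$ on $I$ if and only if
$\min\{\varphi_I(\nu,u),\delta\}$ is decreasing in $\nu$ for each $u$.
\end{lemma}

\begin{proof}
We may assume that $U'>0$ on $I$. For $b<a$ in $I$, the solution $z_a$ first
reaches $b$ at the time
\[
T(a,b):=\int_b^a\frac{dx}{\sqrt{2(U(a)-U(x))}}=\frac12\varphi_I(\nu,u),
\]
where $\nu=(2U(a))^{-1/2}$ and $u=(2U(b))^{-1/2}$. So the condition on
$\varphi_I$ means that
\begin{equation}\label{eq:mono}
\min\{T(a,b),\delta/2\}\ \mbox{ is increasing in $a$, for each $b\in I$.}
\end{equation}
The implicit function theorem, applied to $z_a(T(a,b))=b$, shows that $T$ is
smooth and that
\begin{equation}\label{eq:dT}
\frac{\partial T}{\partial a}(a,b)=\frac{y_a(T(a,b))}{|z_a'(T(a,b))|}.
\end{equation}
If $\tau\geq\delta/2$ on $I$, this derivative is positive wherever $T<\delta/2$,
and \eqref{eq:mono} follows.

Conversely, assume \eqref{eq:mono}. We first show that for $a\in I$ the solution
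$z_a$ stays in $I$ at all times $t\in(0,\delta/2)$ at which it is defined. It is
strictly decreasing while it stays in $I$. So it can leave $I$ only through the
left endpoint $c$, and only if $c\in J$. In that case the substitution
$U(x)-U(c)=(U(a)-U(c))\cos^2\sigma$ gives
\[
T(a,c)=\int_0^{\pi/2}R_c(x(\sigma))^{-1/2}d\sigma .
\]
By \eqref{eq:R}, $\liminf_{a\downarrow c}T(a,c)\geq\pi/(2\omega)=\delta/2$.
Letting $b\downarrow c$ in \eqref{eq:mono}, we see that
$\min\{T(a,c),\delta/2\}$ is increasing on $I$. Hence $T(a,c)\geq\delta/2$ for
all $a\in I$, as required.

Now suppose that $\tau(a)<\delta/2$ for some $a\in I$. The zeros of $y_a$ are
simple, so $y_a(t)<0$ for some $t\in(\tau(a),\delta/2)$. Then $b:=z_a(t)$ lies in
$I$ and $T(a,b)=t$. By \eqref{eq:dT}, this contradicts \eqref{eq:mono}.
\end{proof}

\begin{lemma}\label{lem:gradient}
Let $c\in J$ be an endpoint of a zone $I$ on which $U>U(c)$. If
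$U''(c)\leq\omega^2$ and $\tau\geq\delta/2$ on $I$, then
\begin{equation}\label{eq:gradient}
U'(x)^2\leq2\omega^2(U(x)-U(c))\quad\mbox{for all }x\in I .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $U'>0$ on $I$. Suppose that $R_c(x_1)>\omega^2$ for some
$x_1\in I$. By \eqref{eq:R}, $R_c$ attains its maximum over $(c,x_1]$ at a point
$a$. Write $R_c(a)=\lambda^2$ with $\lambda>\omega$.

Put $E:=U(a)-U(c)$, and let $t_c$ be the time at which $z_a$ reaches $c$. On
$[0,t_c]$ the function $w:=-z_a'/\sqrt{2E}$ increases from $0$ to $1$. Write
$w=\sin\sigma$ with $\sigma\in[0,\pi/2]$. Then $U(z_a)-U(c)=E\cos^2\sigma$ and
$w'=U'(z_a)/\sqrt{2E}$. Hence
\[
0<\sigma'=\sqrt{R_c(z_a)}\leq\lambda\quad\mbox{on }[0,t_c),\qquad
w'(0)=\sigma'(0)=\lambda .
\]
In particular $t_c\geq\pi/(2\lambda)$.

Both $y_a$ and $w$ solve \eqref{eq:L}, so $y_aw'-y_a'w$ is the constant
$\lambda$. Therefore
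\[
\left(\frac{y_a}{w}-\cot\sigma\right)'=-\frac{\lambda-\sigma'}{\sin^2\sigma}
\quad\mbox{on }(0,t_c).
\]
The function in parentheses equals $(y_a-\cos\sigma)/\sin\sigma$. It tends to $0$
as $t\downarrow0$, since $y_a-\cos\sigma=O(t^2)$ and $\sin\sigma\sim\lambda t$.
As $\lambda-\sigma'\geq0$ and $\sin\sigma$ is increasing, integration gives
\[
\frac{y_a(t)}{\sin\sigma(t)}\leq\cot\sigma(t)
-\frac{\lambda t-\sigma(t)}{\sin^2\sigma(t)} .
\]
The function $\sigma+\sin\sigma\cos\sigma$ is increasing in $\sigma$, so we obtain
\[
y_a(t)\sin\sigma(t)\leq\sigma(t)+\sin\sigma(t)\cos\sigma(t)-\lambda t
\leq\frac{\pi}{2}-\lambda t
\]
on $(0,t_c)$, and by continuity at $t_c$. Taking $t=\pi/(2\lambda)$, we find
$\tau(a)\leq\pi/(2\lambda)<\delta/2$. This is a contradiction.
\end{proof}

If $U'(c)=0$, then $z_c$ is constant and \eqref{eq:L} has constant coefficients.
Hence
\begin{equation}\label{eq:crit}
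\tau(c)\geq\delta/2\iff U''(c)\leq\omega^2\qquad\mbox{when }U'(c)=0 .
\end{equation}
Under (c), therefore, \eqref{eq:gradient} holds for every zone $I$ and every
endpoint $c\in J$ of $I$ such that $U>U(c)$ on $I$.

\begin{lemma}\label{lem:speed}
Assume {\rm(c)}. Let $U'(a)>0$, and suppose that $v:=-z_a'$ is positive on
$(0,t]$. If $0<s<t$ and $v(t)<v(s)$, then $s+t>\delta$.
\end{lemma}

\begin{proof}
Let $s_0$ be the last point of $[s,t)$ at which $v=v(s)$. By the mean value
theorem, $(s_0,t)$ contains a point where $v'<0$, and $v<v(s)$ there. Replacing
$t$ by this point, we may assume that $v'(t)<0$. Note that $v'=U'(z_a)$, so
$v'(0)>0$. Put $V:=\max_{[0,t]}v$. We claim that
\begin{equation}\label{eq:v}
v'^2\leq\omega^2(V^2-v^2)\quad\mbox{on }(0,t).
\end{equation}
Let $x\in(0,t)$ satisfy $v'(x)\neq0$. Let $x_0$ be the nearest zero of $v'$ to the
right of $x$ if $v'(x)>0$, and to the left of $x$ if $v'(x)<0$. This zero exists
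in $(0,t)$ because $v'(0)>0>v'(t)$. In both cases $v(x_0)>v(x)>0$. Hence $z_a(x)$
lies in a zone with endpoint $c:=z_a(x_0)$, and $U>U(c)$ on this zone. By
Lemma \ref{lem:gradient},
\[
v'(x)^2\leq2\omega^2\bigl(U(z_a(x))-U(c)\bigr)
=\omega^2\bigl(v(x_0)^2-v(x)^2\bigr),
\]
which proves \eqref{eq:v}.

Put $\sigma:=\arcsin(v/V)$. By \eqref{eq:v}, $|\sigma'|\leq\omega$ wherever
$v<V$. Let $t_-$ and $t_+$ be the first and the last point of $[0,t]$ at which
$v=V$. Integrating over $[0,t_-]$, $[t_+,t]$ and $[0,\min\{s,t_-\}]$, we get
\[
\omega t_-\geq\pi/2,\qquad\omega(t-t_+)\geq\pi/2-\sigma(t),\qquad
\omega s\geq\sigma(s).
\]
Thus $\omega(s+t)\geq\pi+\sigma(s)-\sigma(t)>\pi$.
\end{proof}

\begin{proposition}\label{prop:cb}
The property {\rm(c)} implies {\rm(b)}.
\end{proposition}

\begin{proof}
Suppose that a solution $z$ has a conjugate pair with $t_2-t_1<\delta$. We may
assume that $t_2$ is the first time after $t_1$ which is conjugate to $t_1$. By
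\eqref{eq:crit}, $z$ is not constant. So $z'$ is a nontrivial solution of
\eqref{eq:L} and has isolated zeros. Zeros of nontrivial solutions of
\eqref{eq:L} are simple, so $t_2$ depends continuously on $t_1$. Moving $t_1$
slightly, we may therefore assume that $z'(t_1)\neq0$. By Sturm's separation
theorem, $z'$ then has exactly one zero in $[t_1,t_2]$, and it is an interior
point.

Translate this zero to $t=0$, so that $z=z_a$ with $U'(a)\neq0$. After the
substitutions $z\mapsto-z$ and $t\mapsto-t$, if necessary, $U'(a)>0$ and the
conjugate pair is $-s_*,t_*$, where
\[
0<s_*\leq t_*,\qquad s_*+t_*<\delta .
\]
The function $v:=-z_a'$ is odd, and positive on $(0,t_*]$. On this interval put
$h:=y_a/v$. Since the Wronskian of $y_a$ and $v$ is constant,
\begin{equation}\label{eq:h}
h'=-U'(a)/v^2<0 .
\end{equation}
The conjugacy of $-s_*$ and $t_*$ means that
$y_a(-s_*)v(t_*)=y_a(t_*)v(-s_*)$, that is, $h(t_*)=-h(s_*)$. The number
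$d_*:=h(s_*)$ is positive, because $s_*<\delta/2\leq\tau(a)$. For $d\in[0,d_*]$
put
\[
s(d):=h^{-1}(d),\qquad t(d):=h^{-1}(-d),\qquad S(d):=s(d)+t(d).
\]
Then $S(0)=2\tau(a)\geq\delta$ and $S(d_*)<\delta$. Applying the mean value
theorem beyond the last point where $S=\delta$, we find $d\in(0,d_*)$ with
$S(d)<\delta$ and $S'(d)<0$. By \eqref{eq:h},
\[
S'(d)=\frac{v(t(d))^2-v(s(d))^2}{U'(a)} .
\]
Hence $v(t(d))<v(s(d))$, while $0<s(d)<t(d)$ and $s(d)+t(d)<\delta$. This
contradicts Lemma \ref{lem:speed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:delta}]
By Lemma \ref{lem:ab}, (a) and (b) are equivalent. If $\tau(a)$ is finite, then
$\pm\tau(a)$ is a conjugate pair for $z_a$. So (b) implies (c), and the converse
is Proposition \ref{prop:cb}. Finally, $U''=-mm''$ at the zeros of $m'$. Hence (c)
and (d) are equivalent by \eqref{eq:crit} and Lemma \ref{lem:time}.
\end{proof}

\begin{proof}[Proof of Theorem A]
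For $\delta=\pi$, the property (d) consists of (G.1) and (G.2). A generalized von
Mangoldt surface satisfies (a), and hence (d).

Conversely, assume (d) and let $p\in\theta^{-1}(0)$. By (a) and the reflection
$\theta\mapsto-\theta$, every cut point of $p$ lies in
$\theta^{-1}(0)\cup\{o\}\cup\theta^{-1}(\pi)$. Every subarc of a meridian is
minimal, so $\theta^{-1}(0)$ contains no cut point of $p$. The vertex is not a
cut point of $p$, because $p$ is not a cut point of the vertex.

Consider the geodesic from $p$ which passes through $o$ and continues along
$\theta^{-1}(\pi)$. If it is a ray, the cut locus of $p$ is empty. Otherwise its
cut point lies on a parallel $r=\rho>0$. The points of $\theta^{-1}(\pi)$ with
$r<\rho$ are interior to a minimal geodesic from $p$, so they are not cut points.
A point of $\theta^{-1}(\pi)$ with $r>\rho$ is joined to $p$ by a minimal geodesic
which does not run along meridians, and also by its mirror image. So it is a cut
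point. The cut locus of $p$ is thus
$\theta^{-1}(\pi)\cap r^{-1}([\rho,\infty))$.
\end{proof}

\section{Proof of Theorem B}

We begin with the criteria for a single zone $I$. Put
$k_I(x):=1/|m'(\xi_I(x))|$ for $x\in m(I)$. Taking $m$ as the variable of
integration, we get
\begin{equation}\label{eq:k}
\varphi_I(\nu,u)=\int_\nu^u\frac{2\nu\,k_I(x)}{x\sqrt{x^2-\nu^2}}\,dx
=2\int_0^{\arccos(\nu/u)}k_I(\nu/\cos\sigma)\,d\sigma .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:zones}]
We check (G.2) on each zone $I$. Under (Z.1), Sturm's comparison theorem shows
that $y_a(t)>0$ for $t<\pi/2$, as long as $z_a$ stays in $I$. Then \eqref{eq:dT}
gives \eqref{eq:mono} with $\delta=\pi$.

Under (Z.2) we have $k_I'=-(m''/|m'|^3)\circ\xi_I\leq0$. So the last integral in
\eqref{eq:k} is decreasing in $\nu$.

Under (Z.3) we write
\[
\varphi_I(\nu,u)=\psi_I(\nu)
-\int_u^{\sup m(I)}\frac{2\nu\,k_I(x)}{x\sqrt{x^2-\nu^2}}\,dx .
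\]
The integrand is increasing in $\nu$, so $\varphi_I(\nu,u)$ is decreasing in $\nu$.
\end{proof}

\begin{remark}\label{rem:M4}
Assume (M.1), (M.2) and (M.3), and let $c\in J$ correspond to $r=1$. By
\eqref{eq:U}, $R_c=m'^2/(1-m^2/m(1)^2)$. On the zone $I=(1,r_1)$ the function
$\varphi_I(\nu,u)$ is decreasing in $\nu$, as we have just seen. So Lemmas
\ref{lem:time} and \ref{lem:gradient} apply for every $\omega>\sqrt{Q(1)}$, and
$R_c\leq Q(1)$ on $I$. On the zone $(0,1)$ we have $R_c\geq Q(1)$, by
\eqref{eq:Q'} and \eqref{eq:R}. Comparing points with the same value of $m$, we
obtain (M.4).
\end{remark}

The hypothesis of Theorem B allows a zone on which $Q$ exceeds $1$ somewhere and
$G$ is positive elsewhere. The next two lemmas deal with this case.

\begin{lemma}\label{lem:alt}
Suppose that $Q\leq1$ wherever $G>0$. Then either $Q\leq1$ on $(0,\ell)$, or there
is a number $r_2\in[0,\ell)$ such that
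\begin{equation}\label{eq:tail}
Q\leq1\mbox{ on }[0,r_2],\qquad m'(r_2)=1,\qquad
m'>1\mbox{ and }G\leq0\mbox{ on }(r_2,\ell).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:GQ} and the hypothesis, $Q\leq1$ wherever $|m'|\leq1$, and
$m''\geq0$ wherever $|m'|>1$. Recall that $m'(0)=1$. On a component of
$\{m'<-1\}$, the function $m'$ would be increasing and would equal $-1$ at the
left endpoint. So this set is empty. On a component of $\{m'>1\}$ the function
$m'$ is increasing, so the component extends to $\ell$. Thus $\{m'>1\}$ is empty
or an interval $(r_2,\ell)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:tail}
If \eqref{eq:tail} holds, then $\tau(a)\geq\pi/2$ for all $a\in J$.
\end{lemma}

\begin{proof}
Let $r(t)$ be the $r$-coordinate of $z_a(t)$, and put $\nu:=m(r(0))$. If
$r(0)\geq r_2$, the whole geodesic stays in $r^{-1}([r_2,\ell))$, where $G\leq0$.
It has no conjugate points, so $\tau(a)=\infty$.

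Let $r(0)<r_2$. If $t<\pi/2$ and $r\leq r_2$ on $[0,t]$, then Sturm's comparison
theorem gives
\begin{equation}\label{eq:Sturm}
y_a(t)>0,\qquad y_a'(t)\geq-y_a(t)\tan t .
\end{equation}
So we may assume that $r(t)$ first reaches $r_2$ at a time $t_2<\pi/2$. The
function $w:=\nu z_a'$ is a nontrivial solution of \eqref{eq:L} with $w(0)=0$. By
Sturm's theorem it has no zero in $(0,t_2]$. Hence it is positive there, and
$W:=y_aw'-y_a'w=w'(0)>0$. Since $w'=\nu m'(r)/m(r)$, both $w$ and $r$ are
increasing after $t_2$.

For $t\geq t_2$ write $w=\sin\sigma$, where $\sigma\in(0,\pi/2)$ and
$\cos\sigma=\nu/m(r)$. Then $\sigma'=m'(r)\geq1$, with equality at $t_2$. Put
$\sigma_2:=\sigma(t_2)$. By \eqref{eq:Sturm},
\[
W\leq y_a(t_2)(\cos\sigma_2+\tan t_2\sin\sigma_2)
=y_a(t_2)\frac{\cos(t_2-\sigma_2)}{\cos t_2},
\]
and therefore
\[
\frac{y_a(t_2)}{Ww(t_2)}\geq\frac{\cos t_2}{\sin\sigma_2\cos(t_2-\sigma_2)}
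=\cot\sigma_2-\cot\Bigl(\sigma_2+\frac\pi2-t_2\Bigr).
\]
Let $t\in[t_2,\pi/2)$ lie in the domain of $z_a$. Using
$(y_a/w)'=-W/\sin^2\sigma$ and $\sigma_2+s-t_2\leq\sigma(s)<\pi/2$ for
$s\in[t_2,t]$, we obtain
\begin{align*}
\frac{y_a(t)}{Ww(t)}
&\geq\frac{y_a(t_2)}{Ww(t_2)}-\int_{t_2}^t\frac{ds}{\sin^2(\sigma_2+s-t_2)}\\
&\geq\cot(\sigma_2+t-t_2)-\cot\Bigl(\sigma_2+\frac\pi2-t_2\Bigr)>0 .
\end{align*}
Hence $\tau(a)\geq\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have $\tau\geq\pi/2$ on $J$ in both cases of Lemma \ref{lem:alt}: in the first
by Sturm's comparison theorem, and in the second by Lemma \ref{lem:tail}.
Theorem \ref{th:delta} and Theorem A give the first claim. If $\max\{G,0\}$ is
decreasing and $G(x)>0$, then $G$ is decreasing on $(0,x]$, and $Q(x)\leq1$ by
\eqref{eq:Q'}. This gives the second claim.
\end{proof}

\section{Examples}

A surface satisfying (M.1) has at most three zones. The following examples have
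infinitely many.

\begin{proposition}\label{prop:tanh}
Let $f$ be a smooth function on $[0,\infty)$ which vanishes on $[0,1]$, and
suppose that $f$, $f'$ and $f''$ are bounded. For all sufficiently small
$\epsilon>0$, the function $m(x):=\tanh x+\epsilon f(x)$ defines a generalized
von Mangoldt surface of revolution.

If $f(x)=e^{-x}\sin x$ for large $x$, then this surface has total curvature
$2\pi$, and each of $m'$ and $G$ takes both signs on every interval $[x,\infty)$.
\end{proposition}

\begin{proof}
For $\epsilon=0$ we have $m'=1-m^2$ and $m''=-2m(1-m^2)$, so that
$Q=1-\tanh^4x$. For small $\epsilon>0$, the function $Q$ is unchanged on $[0,1]$,
and $m>0$ and $Q\leq1-\tanh^41+O(\epsilon)<1$ uniformly on $[1,\infty)$. Hence
Theorem B applies. For the particular $f$ we have, as $x\to\infty$,
\[
m'(x)=\epsilon e^{-x}(\cos x-\sin x)+O(e^{-2x}),\qquad
m''(x)=-2\epsilon e^{-x}\cos x+O(e^{-2x}).
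\]
This gives the sign changes. Whenever $m''$ is integrable, the total curvature is
finite and equals
\begin{equation}\label{eq:total}
-2\pi\int_0^\infty m''(x)\,dx=2\pi\Bigl(1-\lim_{x\to\infty}m'(x)\Bigr).
\end{equation}
In our case this is $2\pi$.
\end{proof}

Lemma \ref{lem:gradient} also yields an obstruction which is easy to test.

\begin{proposition}\label{prop:obstruction}
Suppose that $m$ defines a generalized von Mangoldt surface of revolution and
that $m'(x_0)=0$. Put $\bar m:=\max_{[0,x_0]}m$. Then
\begin{equation}\label{eq:slope}
m'^2+m^2/\bar m^2\leq1
\end{equation}
on $[0,x_0]$, and the Gaussian curvature at the vertex is at least $1/\bar m^2$.
\end{proposition}

\begin{proof}
The inequality is trivial at the zeros of $m'$. Let $I\subset(0,x_0)$ be a zone,
and let $x_I\in(0,x_0]$ be the endpoint of $I$ at which $m$ is larger. By
Theorem \ref{th:delta}, Lemma \ref{lem:gradient} applies with $\omega=1$. By
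\eqref{eq:U}, it gives $m'^2/m^2\leq m^{-2}-m(x_I)^{-2}$ on $I$. This implies
\eqref{eq:slope}. The last claim follows from $m'(x)^2=1-G(0)x^2+O(x^4)$.
\end{proof}

For example, a surface of revolution which has a geodesic parallel and
nonpositive curvature at the vertex is never a generalized von Mangoldt surface.

\section{Sign changes of the Gaussian curvature}

To prove Theorem C we perturb an unbounded zone, using the fact that
\eqref{eq:k} is linear in $k_I$. Let $\mu>0$, and let $k$ be a smooth function on
$(\mu,\infty)$ whose derivative is integrable near infinity. Put
\[
A[k](\nu):=\int_\nu^\infty\frac{k'(x)}{\sqrt{x^2-\nu^2}}\,dx
=\int_0^{\pi/2}\frac{k'(\nu/\cos\sigma)}{\cos\sigma}\,d\sigma,\qquad\nu>\mu .
\]
If $k=k_I$ for a zone with $m(I)=(\mu,\infty)$, then $\psi_I$ is finite by
\eqref{eq:k}, and Fubini's theorem gives
\begin{equation}\label{eq:A}
\psi_I(\nu_2)-\psi_I(\nu_1)=2\int_{\nu_1}^{\nu_2}A[k](\nu)\,d\nu .
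\end{equation}

\begin{lemma}\label{lem:perturb}
Let $\hat k$ be a smooth decreasing function on $(\mu,\infty)$ with a limit
$\kappa>0$ at infinity. Suppose that $\hat k>\kappa$ everywhere, and that $\hat k$
is constant on each of the intervals $[p_n,q_n]$, $n\geq2$, where
$\mu<p_2<q_2<p_3<\cdots$ and $p_n\to\infty$. Then there is a smooth function
$k\geq\kappa/2$ on $(\mu,\infty)$ such that
\[
k=\hat k\mbox{ on }(\mu,p_2],\qquad\lim_{x\to\infty}k(x)=\kappa,\qquad
\int_{p_2}^\infty|k'|\,dx<\infty,\qquad A[k]<0,
\]
and such that $k'$ takes both signs on each $[p_n,q_n]$.
\end{lemma}

\begin{proof}
The numbers $e_n:=\int_{q_n}^\infty|\hat k'(x)|x^{-1}dx$ are positive, and
$A[\hat k]\leq-e_n$ on $(\mu,q_n]$. Choose a nonzero smooth function $b_n$ with
support in $(p_n,q_n)$. The function $A[b_n]$ vanishes on $[q_n,\infty)$, and
$|A[b_n]|\leq\max|b_n'|\cdot\operatorname{arcosh}(q_n/\mu)$. Multiplying $b_n$ by
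a small positive constant, we may assume that
\[
|A[b_n]|\leq2^{-n}|A[\hat k]|\quad\mbox{on }(\mu,\infty),\qquad
\int_{p_n}^{q_n}|b_n'|\,dx\leq2^{-n}\kappa .
\]
In particular $|b_n|\leq2^{-n}\kappa$. Put $k:=\hat k+\sum_{n\geq2}b_n$. The sum
is locally finite and $\sum_n|b_n'|$ is integrable, so $A[k]$ can be computed term
by term. This gives $A[k]\leq A[\hat k]/2<0$. On $[p_n,q_n]$ we have $k'=b_n'$,
which takes both signs. The other properties follow from the bounds on $b_n$ and
$b_n'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The case $c=2\pi$ is contained in Proposition \ref{prop:tanh}. Let $c<2\pi$, and
put $\alpha:=1-c/(2\pi)>0$. We start from the function $m_0(x)=x/(1+x^2)$ of
\cite[Section 4]{TASY}. Its curvature $2(3-x^2)/(1+x^2)^2$ is decreasing on
$[0,2]$, and $m_0(2)=2/5$, $m_0'(2)=-3/25$, $m_0''(2)>0$. Extend $m_0|_{[0,2]}$ to
a smooth function $\hat m$ on $[0,\infty)$ by prescribing its second derivative as
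follows. We require that $\hat m''$ vanish on the intervals $[2n,2n+1]$, $n\geq2$,
that it be positive on the rest of $[2,\infty)$, and that
\[
\int_2^3\hat m''\,dx=\frac3{25},\qquad\int_3^\infty\hat m''\,dx=\alpha .
\]
Then $\hat m\geq7/25$ on $[2,\infty)$, the zones of $\hat m$ are $(0,1)$, $(1,3)$
and $(3,\infty)$, and $\hat m'\to\alpha$ at infinity. For $\hat m$ we have
$Q\leq1$ on $[0,2]$ by \eqref{eq:Q'}, and $Q\leq\hat m'^2<1$ on $[2,3]$.

Put $\mu:=\hat m(3)$, and let $\hat\xi$ be the inverse of $\hat m|_{(3,\infty)}$.
The function $\hat k:=\hat\xi'$ satisfies the assumptions of
Lemma \ref{lem:perturb} with $\kappa=1/\alpha$ and
$[p_n,q_n]=\hat m([2n,2n+1])$. Let $k$ be the resulting function, and let $\xi$ be
the primitive of $k$ which agrees with $\hat\xi$ on $(\mu,p_2]$. It is a
diffeomorphism of $(\mu,\infty)$ onto $(3,\infty)$. Define $m:=\hat m$ on $[0,3]$
and $m:=\xi^{-1}$ on $(3,\infty)$. Then $m=\hat m$ on $[0,4]$, so $m$ is smooth.

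Since $Q\leq1$ on $[0,3]$, the property (G.1) holds and the first two zones
satisfy (Z.1). The zone $(3,\infty)$ satisfies (Z.3) by \eqref{eq:A}. By
Corollary \ref{cor:zones}, $m$ defines a generalized von Mangoldt surface of
revolution. On $(3,\infty)$ we have $m'=1/k(m)$ and $m''=-k'(m)/k(m)^3$. Hence $G$
takes both signs on every interval $[x,\infty)$. Moreover $m'\to\alpha$ and
\[
\int_4^\infty|m''|\,dx=\int_{p_2}^\infty\frac{|k'|}{k^2}\,dx<\infty .
\]
By \eqref{eq:total}, the total curvature is $2\pi(1-\alpha)=c$.
\end{proof}

\begin{remark}
If $c<0$, then $\alpha>1$, and the surface just constructed has points where
$G>0$ and $Q>1$. So the condition of Theorem B is not necessary.
\end{remark}

\section{Two-spheres of revolution with meridional cut loci}

A {\it 2-sphere of revolution} is $\Sph^2$ with a metric $dr^2+m(r)^2d\theta^2$,
$0<r<\pi$. Here $m$ is smooth and positive on $(0,\pi)$, and both $m(r)$ and
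$m(\pi-r)$ extend to smooth odd functions with derivative $1$ at $0$. The points
$r=0$ and $r=\pi$ are the poles $N$ and $S$. We assume no symmetry between them.
The zones are now the components of $\{x\in(0,\pi)\,;\,m'(x)\neq0\}$. We say that
the sphere has {\it meridional cut loci} if the cut locus of each point of
$\theta^{-1}(0)$ is a subarc of $\theta^{-1}(\pi)$, possibly reduced to a point.

\begin{theorem}\label{th:sphere}
A 2-sphere of revolution has meridional cut loci if and only if {\rm(G.1)} and
{\rm(G.2)} hold.
\end{theorem}

\begin{proof}
The necessity follows from Theorem \ref{th:delta}. Assume (G.1) and (G.2), and let
$p\in\theta^{-1}(0)$. The cut locus of a pole is the other pole, so neither pole
is a cut point of $p$. As in the proof of Theorem A, the cut locus of $p$
therefore lies in $\theta^{-1}(\pi)$. Let $\rho_N$ and $\rho_S$ be the
$r$-coordinates of the cut points of $p$ along the geodesics which start towards
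$N$ and towards $S$. The points of $\theta^{-1}(\pi)$ with $r<\rho_N$ or
$r>\rho_S$ are interior to minimal geodesics from $p$, so they are not cut points.
In particular $\rho_N\leq\rho_S$. A point of $\theta^{-1}(\pi)$ with
$\rho_N<r<\rho_S$ is joined to $p$ by a minimal geodesic which does not run along
meridians, and by its mirror image. Hence the cut locus of $p$ is
$\theta^{-1}(\pi)\cap r^{-1}([\rho_N,\rho_S])$.
\end{proof}

\begin{corollary}\label{cor:sphere}
If $Q\leq1$ wherever $G>0$, then the 2-sphere has meridional cut loci. In
particular, this is the case if $\max\{G,0\}$ is decreasing on $[0,x_0]$ and
increasing on $[x_0,\pi]$ for some $x_0\in[0,\pi]$.
\end{corollary}

\begin{proof}
Since $m'(\pi)=-1$, the case \eqref{eq:tail} of Lemma \ref{lem:alt} cannot occur.
So $Q\leq1$ everywhere, and $\tau\geq\pi/2$ by Sturm's comparison theorem.
Theorems \ref{th:delta} and \ref{th:sphere} give the first claim. For the second,
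let $G(x)>0$. Then $G$ is decreasing on $[0,x]$ or increasing on $[x,\pi]$. Since
$Q(0)=Q(\pi)=1$ and $Q'=m^2G'$, we get $Q(x)\leq1$ in both cases.
\end{proof}

\begin{remark}
In \cite[Theorem 6.1]{TASY} the same conclusion is obtained from three
hypotheses. The first is that $m'$ has a single zero $r_e$. The second is that
$G$ is decreasing on $(0,r_e)$ and increasing on $(r_e,\pi)$. The third is an
inequality of the type (M.4) between the two hemispheres. By
Corollary \ref{cor:sphere}, the first and the third can be dropped, the minimum of
$G$ need not lie on a geodesic parallel, and no monotonicity is needed where
$G\leq0$.
\end{remark}

We end with a consequence of the necessity part of the characterization.

\begin{proposition}
A 2-sphere of revolution with meridional cut loci satisfies
$m'^2+m^2/\bar m^2\leq1$ on $[0,\pi]$, where $\bar m:=\max m$. In particular, it
is isometric to a smoothly embedded surface of revolution in $\R^3$.
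\end{proposition}

\begin{proof}
For each zone, the endpoint at which $m$ is larger lies in $(0,\pi)$. So the proof
of Proposition \ref{prop:obstruction} gives the inequality on $[0,\pi]$. Hence
$H(r):=\int_0^r\sqrt{1-m'(x)^2}\,dx$ is smooth and strictly increasing on
$(0,\pi)$. Near $0$ we have $1-m'(x)^2=x^2g(x)$, where $g$ is smooth and even and
$g(0)\geq1/\bar m^2>0$. So $H$ extends to a smooth even function around $0$, and
similarly around $\pi$. Therefore $(m(r)\cos\theta,m(r)\sin\theta,H(r))$ defines a
smooth isometric embedding of the whole sphere.
\end{proof}

\end{document}
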